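\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{\bf Segre Varieties and Cheng's Conjecture for Stein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
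\maketitle

\section{Introduction}

When two canonical constructions on a space give the same result, one
expects the space to be very special. A strongly pseudoconvex domain
carries two canonical K\"ahler metrics. The Bergman metric is built
from its square integrable holomorphic forms, and the
K\"ahler-Einstein metric from a Monge-Amp\`ere equation. Cheng [Ch]
conjectured that the Bergman metric is Einstein only for the ball. For
domains in $\CC^n$, this was proved by Fu-Wong [FW] and
Nemirovski-Shafikov [NS] when $n=2$, and by Huang-Xiao [HX2] in
general. However, the natural filling of a compact embeddable strongly
pseudoconvex CR manifold is a normal Stein space, which may have
isolated singularities. Huang and Xiao conjectured that Cheng's
statement remains true for such spaces ([HX2], [HX3]). Huang-Li [HL]
showed that the Einstein condition forces the boundary to be spherical.
This leaves a large class of spaces to be excluded, including quotients
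of the ball by finite or infinite groups and cones over abelian
varieties. Finite quotients were excluded by Ebenfelt-Xiao-Xu [EXX]
when the group is abelian, and by Ganguly-Sinha [GS] when $n=2$.

In this article, we prove the conjecture in dimensions two and three,
with no further hypothesis (Theorem \ref{thmA}). We also prove it in
every dimension $n\ge2$ when the boundary is real-algebraic or has
finite fundamental group (Theorem \ref{thmB}). In particular, we settle
the problem for all finite ball quotients with smooth boundary. We do
not settle the remaining case, where $n\ge 4$ and the boundary is
non-algebraic with infinite fundamental group.

One of our arguments resembles an idea in the paper of Huang-Xiao [HX1] on embeddings
into spheres. There, a local identity on a real hypersurface is made
global by rationality. It is then followed along a Segre variety until
that variety makes an intersection which the sphere does not allow. In
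the last section, the Einstein equation gives a rational identity, and
the obstruction is a pole at the intersection of a Segre variety with one of its
translates under the group. In the sections before it, no rationality
is available. The complexified equation is still global, however, and
we use it to extend the metric to a resolution of the singularities.
An index formula then shows that the extended metric attains equality
in the Chern form inequality of Chen-Ogiue when $n=2,3$.

\section{Bergman kernel form for a Stein space with spherical boundary}

Throughout, $n\ge2$ and $\Omega$ is a connected, relatively compact
open subset of a normal Stein space of dimension $n$. Its boundary $M$
is assumed to be a smooth strongly pseudoconvex hypersurface lying in
the regular part. We call $\Omega$ a normal Stein space with compact
strongly pseudoconvex boundary. It has finitely many singular points,
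and both $M$ and the regular part $\Reg\Omega$ are connected. We fix a
smooth defining function $r$ of $M$, positive on $\Omega$ and constant
near the singular points.

Write $A^2(\Omega)$ for the Hilbert space of holomorphic $n$-forms $s$
on $\Reg\Omega$ with $\|s\|^2=i^{n^2}\int s\wedge\ov s<\infty$. Let
$\{s_j\}$ be an orthonormal basis, and write
$s_j=a_j\,dz_1\wedge\cdots\wedge dz_n$ in local coordinates. The
Bergman kernel form and the Bergman metric on $\Reg\Omega$ are
$$K=i^{n^2}\sum_j s_j\wedge\ov{s_j},\qquad \omega=i\p\db\log k,
\qquad\hbox{where } k=\sum_j|a_j|^2 .$$
We use $\la z,w\ra=\sum z_j\ov{w_j}$ and $\rho=1-|z|^2$. For the unit
ball $\BB^n$, we have
\begin{equation}\label{ball}
k_B=\frac{n!}{(2\pi)^n\rho^{n+1}},\quad \Ric(\omega_B)=-\omega_B,\quad
\omega_B^n=\kappa K_B,\quad \kappa:=(2\pi(n+1))^n .
\end{equation}

We will use two known results.

\medskip
\noindent (I) (Huang-Li [HL]) {\it If $\omega$ is Einstein on
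$\Reg\Omega$, then $M$ is spherical, that is, locally CR diffeomorphic
to $\p\BB^n$.}

\medskip
\noindent (II) (Localization; see [Fe] for domains and [HL] for Stein
spaces) {\it Let $G\subset\Reg\Omega$ be a small smoothly bounded
strongly pseudoconvex domain that coincides with $\Omega$ near
$p\in M$. Then the difference of the Bergman kernel forms of $\Omega$
and $G$ is smooth up to the boundary near $p$.}

\medskip
Assume that $M$ is spherical. A local CR diffeomorphism to the sphere
extends to the pseudoconvex side. It identifies a neighborhood of a
boundary point in $\ov\Omega$ with a relatively open subset of
$\ov{\BB^n}$, smoothly up to the boundary and holomorphically inside.
We call this a spherical chart. Near $M$, two such charts differ
locally by an automorphism of $\BB^n$ [Al]. Hence $K_B$ and $\omega_B$
glue together to forms $K_0$ and $\omega_0$ on a collar of $M$. The
metric $\omega_0$ is complete towards $M$, and its volume form is
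comparable to $r^{-n-1}$ times a smooth volume form.

We write $f=O_*(r^m)$ if $f$ and each of its covariant derivatives have
norm $O(r^m)$ with respect to $\omega_0$. For $y\in\BB^n$, let $\Phi_y$
be the involutive automorphism exchanging $0$ and $y$. By [Ru, \S2.2],
\begin{equation}\label{moeb}
1-\la\Phi_y(z),\Phi_y(w)\ra=
\frac{\rho(y)(1-\la z,w\ra)}{(1-\la z,y\ra)(1-\la y,w\ra)} .
\end{equation}
On $\{|z|\le\frac12\}$, all derivatives of $\Phi_y$ and of
$\rho\circ\Phi_y/\rho(y)$ are bounded uniformly in $y$. It follows that
$r^mf=O_*(r^m)$ for every $f$ smooth up to $M$. Likewise,
$\beta(r/\ep)=O_*(1)$ uniformly in $\ep$, if $\beta$ is a smooth
function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We
fix such a $\beta$ with $0\le\beta\le1$, and set
$$\chi_\ep=\beta(r/\ep).$$

\begin{proposition}\label{propMA}
Suppose that $\omega$ is Einstein. Then, near $M$,
\begin{equation}\label{asym}
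K=e^{\phi}K_0,\qquad \omega=\omega_0+i\p\db\phi,\qquad
\phi=O_*(r^{n+1}).
\end{equation}
Moreover, on all of $\Reg\Omega$,
\begin{equation}\label{MA}
\Ric(\omega)=-\omega,\qquad \omega^n=\kappa K .
\end{equation}
\end{proposition}

{\it Proof of Proposition \ref{propMA}}: By (I), $M$ is spherical.
Apply (II) to a small domain $G$ in a spherical chart, regarded first
as a subset of $\Omega$ and then as a subset of $\BB^n$. We see that
$k-k_B$ is smooth up to the boundary. This gives (\ref{asym}).
Consequently $\Ric(\omega)+\omega=O(r^{n+1})$, and the Einstein
constant is $-1$. Thus $h=\log(\omega^n/\kappa K)$ is pluriharmonic on
$\Reg\Omega$. By (\ref{ball}) and (\ref{asym}), $h=O_*(r^{n+1})$. In a
spherical chart, the Euclidean length of the holomorphic form $\p h$ is
therefore $O(r^n)$. By boundary uniqueness, $\p h\equiv0$. Hence
$h\equiv 0$. $\endpf$

\section{Extension of a Bergman-Einstein metric over the singular points}

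The Bergman metric need not be complete on $\Reg\Omega$. We next show
that, when it is Einstein, it extends to a complete metric on a complex
manifold. The point is that the complexified Einstein equation
expresses the tangent spaces of the Bergman embedding as holomorphic
functions of the point. This use of Calabi's rigidity principle [Ca] is
modeled on the work of Hulin [Hul] on Einstein submanifolds of $\PP^N$.

\begin{proposition}\label{propres}
Suppose that $\omega$ is Einstein. Then there are a connected complex
manifold $X$ and a proper modification $\pi:X\to\Omega$, biholomorphic
over $\Reg\Omega$, with the following properties. Every element of
$A^2(\Omega)$ extends holomorphically to $X$, the form $K$ has no zero
on $X$, and $\omega$ extends to a complete K\"ahler metric on $X$
satisfying (\ref{MA}).
\end{proposition}

{\it Proof of Proposition \ref{propres}}: We first construct $X$ as a
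reduced complex space. A square integrable holomorphic $n$-form extends
to any resolution of $\Omega$. So the elements of $A^2(\Omega)$ are
sections of the direct image of the canonical sheaf of a resolution,
which is coherent and torsion free of rank one. Let $p$ be a singular
point. By the Noether property of coherent sheaves [GR], there are a
connected neighborhood $V$ of $p$, containing no other singular point,
and non-zero forms $\sigma_0,\dots,\sigma_N\in A^2(\Omega)$ such that
each $s\in A^2(\Omega)$ is locally on $V$ a combination of the
$\sigma_l$ with holomorphic coefficients. Replace $V$ by the closure in
$V\times\PP^N$ of the graph of $[\sigma_0:\cdots:\sigma_N]$ over
$V\setminus\{p\}$. Doing this at each singular point, we obtain a
reduced space $X$ of pure dimension $n$ and a proper modification
$\pi$.

Fix $x\in\pi^{-1}(p)$. We may assume that $x$ lies in the open set
$X_0\subset\pi^{-1}(V)$ where the $0$-th homogeneous coordinate is not
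zero. Put $\sigma=\sigma_0$ and $X_0^*=X_0\setminus\pi^{-1}(p)$. Then
$X_0^*$ is a connected manifold, dense in $X_0$, on which $\sigma$ has
no zero. By construction,
$${\mathcal F}:=\{s/\sigma:\ s\in A^2(\Omega)\}\subset{\mathcal O}(X_0).$$
This space contains the functions $\sigma_l/\sigma$ and all bounded
holomorphic functions on $\Omega$. Hence finitely many of its elements
embed a neighborhood of $x$ into a Euclidean space. By the closed graph
theorem, $s\mapsto s/\sigma$ is continuous from $A^2(\Omega)$ to the
Fr\'echet space ${\mathcal O}(X_0)$. Writing $f_j=s_j/\sigma$, we
conclude that $\sum|f_j|^2$ is locally bounded on $X_0$.

For $I=(i_0<\cdots<i_n)$, define a holomorphic function on $X_0^*$ by
\begin{equation}\label{wr}
w_I=\frac1\sigma\sum_{l=0}^n(-1)^lf_{i_l}\,
df_{i_0}\wedge\cdots\wedge\widehat{df_{i_l}}\wedge\cdots\wedge df_{i_n}.
\end{equation}
If $\sigma=a\,dz_1\wedge\cdots\wedge dz_n$, then $a^{n+2}w_I$ is the
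Wronskian $\det(a_i,\p_1a_i,\dots,\p_na_i)_{i\in I}$. By the
Cauchy-Binet formula, the squared moduli of these Wronskians add up to
$k^{n+1}\det(\p_j\p_{\ov l}\log k)$. By (\ref{MA}), this equals
$\kappa k^{n+2}/n!$. Complexifying, we get
\begin{equation}\label{polar}
\sum_Iw_I(z)\ov{w_I(z')}=\frac{\kappa}{n!}
\Big(\sum_jf_j(z)\ov{f_j(z')}\Big)^{n+2},\qquad z,z'\in X_0^* .
\end{equation}
A Hilbert space of functions is determined by its reproducing kernel.
Therefore the linear combinations of the $w_I$ with square summable
coefficients are exactly the linear combinations of the products
$f_{j_1}\cdots f_{j_{n+2}}$ with square summable coefficients.

We use this in both directions. A series of the second kind converges
locally uniformly on $X_0$, by the Cauchy-Schwarz inequality. So each
$w_I$, and each square summable combination of the $w_I$, extends
holomorphically to $X_0$. The Wronskian of any $n+1$ elements of
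$A^2(\Omega)$, divided by $a^{n+2}$, is such a combination. Taking the
elements to be $\sigma,g_1\sigma,\dots,g_n\sigma$, we obtain
\begin{equation}\label{jac}
\frac{dg_1\wedge\cdots\wedge dg_n}{\sigma}\in{\mathcal O}(X_0)
\qquad\hbox{for all } g_1,\dots,g_n\in{\mathcal F}.
\end{equation}
In the other direction, $1=(\sigma/\sigma)^{n+2}$ is a square summable
combination of the $w_I$. This series converges uniformly near $x$,
since $\sum|w_I|^2$ is locally bounded on $X_0$ by (\ref{polar}). Hence
$w_I(x)\ne0$ for some $I$. By (\ref{wr}) and (\ref{jac}), there are
$t_1,\dots,t_n\in{\mathcal F}$ such that
$dt_1\wedge\cdots\wedge dt_n/\sigma$ does not vanish at $x$. Cramer's
rule and (\ref{jac}) now show that $\p g/\p t_j$ extends
holomorphically to a neighborhood of $x$ in $X$, for each
$g\in{\mathcal F}$.

Embed a neighborhood of $x$ into $\CC^{n+e}$ by
$(t_1,\dots,t_n,g_1,\dots,g_e)$, with $g_l\in{\mathcal F}$. Extend
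$\p g_l/\p t_j$ to a holomorphic function $b_{jl}$ in the ambient
space. The vector fields $\xi_j=\p_{t_j}+\sum_lb_{jl}\p_{g_l}$ are
tangent to the dense subset $X_0^*$. Thus they preserve the ideal of
$X$, and their flows preserve $X$. Composing these $n$ flows, we
identify $X$ near $x$ with the product of an $n$-dimensional polydisc
and the germ of $X\cap\{t=t(x)\}$. Since $\dim X=n$, this germ is a
point. So $X$ is smooth at $x$, and $t_1,\dots,t_n$ are coordinates.

It follows that $\sigma$ extends near $x$ as a nowhere vanishing
holomorphic $n$-form. Every $s=(s/\sigma)\sigma$ then extends too, and
$K$ is smooth and positive. By continuity, (\ref{MA}) holds on $X$, so
the semi-positive form $\omega$ is positive definite. Completeness
follows from (\ref{asym}) and the compactness of $X\cup M$. $\endpf$

\section{An index formula for the Bergman kernel form}

Let $X$ be as in Proposition \ref{propres}. Its space $A^2(X)$ of
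square integrable holomorphic $n$-forms equals $A^2(\Omega)$. Write
$\Td_n$ for the Todd form of bidegree $(n,n)$ of a K\"ahler metric.

\begin{theorem}\label{thmind}
Let $\wt\omega$ be a K\"ahler metric on $X$ that equals $\omega_0$ near
$M$. Then
$$\lim_{\ep\to0}\int_X\chi_\ep\big(K-(-1)^n\Td_n(\wt\omega)\big)=0 .$$
\end{theorem}

This is in the spirit of the index theorem of Donnelly-Fefferman [DF]
and of the renormalized characteristic numbers of Burns-Epstein [BE].
What matters for us is that a spherical boundary contributes nothing,
and we give a direct proof. It does not use the Einstein condition.

In this section, norms and $dV$ refer to $\wt\omega$, which is complete
and has bounded geometry. Let $D=\db+\db^*$ act on
${\mathcal E}=\bigoplus_q\Lambda^{n,q}$, and put $\Box=D^2$. Write
$H_t(x,y)$ for the kernel of $e^{-t\Box}$, and $DH_t$ for its image
under $D$ in the first variable. Write $H^B_t$ for the heat kernel of
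$(\BB^n,\omega_B)$, and $\str$ for the trace on ${\mathcal E}$ with the
signs $(-1)^q$. The local index theorem for K\"ahler metrics ([Pa],
[BGV]), applied to the canonical bundle, states that
\begin{equation}\label{local}
\str H_t(y,y)\,dV\longrightarrow(-1)^n\Td_n(\wt\omega)
\qquad\hbox{as } t\to0,
\end{equation}
uniformly on compact sets. The behavior as $t\to\infty$ is governed by
the following variant of the estimate in [DF].

\begin{proposition}\label{propgap}
The $L^2$ kernel of $\Box$ is $A^2(X)$, and the spectrum of $\Box$ lies
in $\{0\}\cup[\mu,\infty)$ for some $\mu>0$.
\end{proposition}

{\it Proof of Proposition \ref{propgap}}: Let $u$ be a compactly
supported $(n,q)$-form with $q\ge1$. The Bochner-Kodaira formula gives
$\|Du\|=\|\nabla^{0,1}u\|$. Suppose that $u$ is supported where
$\wt\omega=\omega_0$. There $\Ric=-\wt\omega$, so commuting derivatives
gives
$$\|\nabla^{1,0}u\|^2=\|\nabla^{0,1}u\|^2+(n-q)\|u\|^2 .$$
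In a spherical chart, $b=-(n+1)\log r$ differs from $-(n+1)\log\rho$ by
a function smooth up to the boundary. Hence, in unitary frames,
$\sum b_{j\ov j}\to n$ and $\sum|b_j|^2\to n+1$ at $M$. Fix $\delta>0$
and integrate $\sum b_{j\ov j}|u|^2$ by parts. For $u$ supported in a
sufficiently thin collar, we get
\begin{align*}
(n-\delta)\|u\|&\le\sqrt{n+1+\delta}\,
\big(\|\nabla^{0,1}u\|+\|\nabla^{1,0}u\|\big)\\
&\le\sqrt{n+1+\delta}\,\big(2\|Du\|+\sqrt{n-1}\,\|u\|\big).
\end{align*}
Since $n^2>(n+1)(n-1)$, a small $\delta$ yields $\|u\|\le C\|Du\|$. The
essential spectrum depends only on the complement of a compact set, so
it does not contain $0$ when $q\ge1$.

Next, let $u$ be an $L^2$ harmonic $(n,q)$-form with $q\ge1$. By
completeness, $\nabla^{0,1}u=0$. Hence $\alpha=*u$ is an $L^2$
holomorphic $(n-q)$-form, where $*$ is the complex linear Hodge star.
In a spherical chart, $\omega_B$ has one eigenvalue of size $\rho^{-2}$
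and $n-1$ eigenvalues of size $\rho^{-1}$. So each coefficient $f$ of
$\alpha$ satisfies $\int|f|^2\rho^{-q}<\infty$ for the Lebesgue
measure. Being square integrable, $f$ has a distributional boundary
value. Since $q\ge1$, its $L^2$ norms on some sequence of level sets of
$\rho$ approaching the boundary tend to zero. Thus the boundary value
is zero, and $u=0$.

We have shown that $\Box\ge\mu>0$ for $q\ge1$. The assertion for $q=0$
follows, because $\db^*\db$ and $\db\,\db^*$ have the same non-zero
spectrum. $\endpf$

\medskip
The shell $\{\ep\le r\le2\ep\}$ has volume of order $\ep^{-n}$. We thus
need to compare $X$ with the ball up to an order larger than $n$.

\begin{proposition}\label{propcomp}
Let $U$ be a spherical chart on which $\wt\omega=\omega_0$, let
$U'\subset U$ be compact, and let $A>0$. There are $\delta,C>0$ such
that
$$|(DH_t)(y,y)-(DH^B_t)(y,y)|\le C\rho(y)^{n+\delta}$$
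whenever $y\in U'$, $\rho(y)>0$ is sufficiently small, and
$0<t\le A\log(1/\rho(y))$.
\end{proposition}

{\it Proof of Proposition \ref{propcomp}}: Regard $U$ as a subset of
$\ov{\BB^n}$. Choose $\psi\in C^\infty(\ov{\BB^n})$, supported in $U$
and equal to $1$ near $U'$. Put $S=\BB^n\cap\operatorname{supp}d\psi$
and $\ep=\rho(y)$. The first order operator $[\Box,\psi]$ has bounded
coefficients supported in $S$.

We first estimate the model kernel on $S$. For $x\in S$, we have
$|1-\la x,y\ra|\ge c>0$. By (\ref{moeb}) with $w=0$,
$$\Phi_y(S)\subset\{x\in\BB^n:\ |1-\la x,y\ra|\le C\ep\}.$$
For small $\ep$, this set is at $\omega_B$-distance at least
$R=c'\log(1/\ep)$ from $0$. It meets each sphere centered at $0$ in a
set of normalized area at most $C\ep^n$ ([Ru, \S5.1]). The function
$F_s(x)=\sum_{j\le2}|\nabla_x^jH_s^B(x,0)|^2$ is radial, by unitary
invariance. Finite propagation speed and interior elliptic estimates
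give the usual Gaussian bound [CGT]
$$\int_{d(x,0)\ge R}F_s\,dV\le Ce^{-R^2/(Cs)}$$
for all $s>0$ and all large $R$. Hence there is $\delta>0$, depending
on $A$, such that for $0<s\le A\log(1/\ep)$,
\begin{equation}\label{tail}
\sum_{j\le2}\int_S|\nabla^j_xH^B_s(x,y)|^2dV(x)
=\int_{\Phi_y(S)}F_s\,dV\le C\ep^{n+2\delta}=:\eta^2 .
\end{equation}

Take unit vectors $e,e'\in{\mathcal E}_y$. Set $u_s=H_s(\cdot,y)e$ and
$v_s=DH_s(\cdot,y)e'$, and define $u^B_s,v^B_s$ in the same way on the
ball. The sections $u_s$ and $\psi u_s^B$ on $X$ have the same initial
value. So Duhamel's formula gives
\begin{equation}\label{duh}
u_t-\psi u^B_t=-\int_0^te^{-(t-s)\Box}[\Box,\psi]u^B_s\,ds .
\end{equation}
The same formula holds for $v$. Since $e^{-t\Box}$ is a contraction on
$L^2$, that formula and (\ref{tail}) show that
$\|v_\tau\|_{L^2(S)}\le C(1+t)\eta$ for $0<\tau\le t$. Now apply $D$ to
(\ref{duh}), evaluate at $y$, and pair with $e'$. By self-adjointness,
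$$\big|\la(Du_t-Du^B_t)(y),e'\ra\big|
=\Big|\int_0^t\big([\Box,\psi]u^B_s,\,v_{t-s}\big)_{L^2}\,ds\Big|
\le Ct(1+t)\eta^2 .$$
As $t\le A\log(1/\ep)$, the right hand side is $O(\ep^{n+\delta})$.
$\endpf$

\medskip
{\it Proof of Theorem \ref{thmind}}: Write $\Str$ for the integral of
$\str$ of a kernel over the diagonal, and put
$J_\ep(t)=\Str(\chi_\ep e^{-t\Box})$. The operator $D$ is odd and
$\chi_\ep$ has compact support. So integration by parts gives
$\Str(D\chi_\ep De^{-t\Box})=-\Str(\chi_\ep\Box e^{-t\Box})$. Hence
$$J_\ep'(t)=\frac12\int_X\str\big([D,\chi_\ep](y)\,(DH_t)(y,y)\big)\,dV(y).$$
Here $[D,\chi_\ep](y)$ is an endomorphism $c(\xi)$ depending linearly
on the covector $\xi=d\chi_\ep(y)$, whose length is uniformly bounded.
On the ball, the linear function
$\xi\mapsto\str(c(\xi)(DH^B_t)(y,y))$ is invariant under the isotropy
group of $y$. That group contains an element acting by $\xi\mapsto-\xi$,
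so the function is zero.

Choose $A>n/\mu$ and put $T=A\log(1/\ep)$. Cover $M$ by finitely many
spherical charts and apply Proposition \ref{propcomp} with $2A$ in
place of $A$. We get $|J'_\ep(t)|\le C\ep^{-n}\ep^{n+\delta}$ for
$0<t\le T$. By (\ref{local}),
$$J_\ep(T)-(-1)^n\int_X\chi_\ep\Td_n(\wt\omega)=O(T\ep^\delta).$$
On the other hand, let $P$ be the orthogonal projection onto $A^2(X)$.
Then
$$e^{-T\Box}-P=e^{-\Box/2}\big(e^{-(T-1)\Box}-P\big)e^{-\Box/2}.$$
The middle factor has norm at most $e^{-\mu(T-1)}$ by Proposition
\ref{propgap}. Bounded geometry gives
$\sup_y\|H_{1/2}(\cdot,y)\|_{L^2}<\infty$. Thus the kernel of
$e^{-T\Box}-P$ is uniformly $O(e^{-\mu T})$. Since
$\str P(y,y)\,dV=K$ and the support of $\chi_\ep$ has volume
$O(\ep^{-n})$,
$$J_\ep(T)-\int_X\chi_\ep K=O(\ep^{\mu A-n}).$$
Both errors tend to zero with $\ep$. $\endpf$

\section{Cheng's conjecture for Stein spaces of dimension two and three}

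We now turn to the question of Huang and Xiao, who conjectured that the
answer is affirmative. (See [HX3], [HL] and [EXX] for its history, and
Hsiao-Huang-Li [HHL] for recent work on weakly pseudoconvex domains.)

\begin{question}\label{q1}
Let $\Omega$ be a normal Stein space with compact strongly pseudoconvex
boundary. If the Bergman metric of $\Reg\Omega$ is Einstein, must
$\Omega$ be biholomorphic to the ball?
\end{question}

The theorems of [EXX] and [GS] answer it under additional hypotheses,
which reduce $\Omega$ to a finite quotient of the ball. The Bergman
kernel is then explicit. The results of the last two sections allow us
to work without such a reduction.

\begin{theorem}\label{thmA}
Let $\Omega$ be a normal Stein space of dimension $n=2$ or $n=3$ with
compact strongly pseudoconvex boundary. Then the Bergman metric of
$\Reg\Omega$ is Einstein if and only if $\Omega$ is biholomorphic to
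$\BB^n$.
\end{theorem}

We first record an identity which is valid in all dimensions. Write
$c_j$ for the Chern forms of $\omega$.

\begin{proposition}\label{propchern}
Let $n\ge2$, suppose that $\omega$ is Einstein, and let $X$ be as in
Proposition \ref{propres}. Then
$$\int_X\Big(\Td_n(\omega)-\frac{c_1^n}{(n+1)^n}\Big)=0,$$
and the integral converges absolutely.
\end{proposition}

{\it Proof of Proposition \ref{propchern}}: The total Chern form of the
ball is $\big(1-\frac{\omega_B}{2\pi(n+1)}\big)^{n+1}$, and the
coefficient of $x^n$ in $(x/(1-e^{-x}))^{n+1}$ is $1$. Hence
$(-1)^n\Td_n(\omega_0)=K_0$.

For small $\ep$, let $\omega_\ep=\omega_0+i\p\db(\chi_\ep\phi)$ on the
collar and $\omega_\ep=\omega$ elsewhere. By (\ref{asym}), this is a
K\"ahler metric on $X$. It equals $\omega_0$ for $r\le\ep$ and $\omega$
for $r\ge2\ep$, and $\omega_\ep-\omega=O_*(r^{n+1})$ uniformly in
$\ep$. Near $M$, the form $K-(-1)^n\Td_n(\omega_\ep)=K-K_0$ is
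integrable. By Theorem \ref{thmind},
$$\int_X\big(K-(-1)^n\Td_n(\omega_\ep)\big)=0 .$$
Moreover,
$$\int_X|\Td_n(\omega_\ep)-\Td_n(\omega)|
\le C\int_{\{r\le2\ep\}}r^{n+1}\omega_0^n=O(\ep).$$
Thus $\int_X(K-(-1)^n\Td_n(\omega))=0$. Finally, (\ref{MA}) gives
$c_1=-\omega/2\pi$ and $K=(-c_1)^n/(n+1)^n$. $\endpf$

\medskip
{\it Proof of Theorem \ref{thmA}}: The Bergman metric of the ball is
Einstein. Conversely, assume that $\omega$ is Einstein. We have
$\Td_2=(c_1^2+c_2)/12$ and $\Td_3=c_1c_2/24$. So the integrand in
Proposition \ref{propchern} is
$$\frac{3c_2-c_1^2}{36}\quad(n=2),\qquad\qquad
\frac{(8c_2-3c_1^2)\wedge c_1}{192}\quad(n=3).$$
In both cases, it is a non-zero constant multiple of
$$\big(2(n+1)c_2-nc_1^2\big)\wedge\omega^{n-2}.$$
By the pointwise formula of Chen-Ogiue [CO], for a K\"ahler-Einstein
metric this form is a positive constant times $|W|^2\omega^n$. Here $W$
is the trace-free part of the curvature tensor, which is the K\"ahler
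counterpart of the Chern-Moser-Weyl tensor. Therefore $W\equiv0$, and
$\omega$ has constant holomorphic sectional curvature.

Since $\omega$ is complete and $\Ric(\omega)=-\omega$, there is a
holomorphic covering $\Pi:\BB^n\to X$ with $\Pi^*\omega=\omega_B$. By
(\ref{ball}) and (\ref{MA}), $\Pi^*K=K_B$. Write
$\Pi^*s_j=a_j\,dz_1\wedge\cdots\wedge dz_n$ and complexify:
$$\sum_ja_j(z)\ov{a_j(w)}=\frac{n!}{(2\pi)^n}(1-\la z,w\ra)^{-n-1}.$$
A deck transformation $\gamma$ satisfies
$a_j(\gamma z)\det\gamma'(z)=a_j(z)$ for all $j$. Hence the quotient
$(1-\la\gamma z,w\ra)/(1-\la z,w\ra)$ does not depend on $w$. In other
words, $z$ and $\gamma z$ have the same Segre variety with respect to
the sphere, and so $\gamma z=z$. Thus $X\cong\BB^n$. The fibers of
$\pi$ are compact analytic subsets of $X$, so they are finite. As
$\Omega$ is normal, $\pi$ is biholomorphic. $\endpf$

\medskip
For $n\ge4$, the integrand in Proposition \ref{propchern} contains
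terms of higher degree in $W$, and the argument above does not apply.

\section{Non-existence of Bergman-Einstein metrics on finite ball quotients}

Call a finite subgroup $\Gamma\subset U(n)$ fixed point free if it acts
freely on $\p\BB^n$, that is, if $I-\gamma$ is invertible for each
$\gamma\ne I$ in $\Gamma$. Then $\BB^n/\Gamma$ is a normal Stein space
with spherical boundary. The following special case of Question
\ref{q1} was studied in [HL], [EXX] and [GS].

\begin{question}\label{q2}
Let $n\ge2$. Is there a non-trivial fixed point free finite group
$\Gamma\subset U(n)$ for which the Bergman metric of $\BB^n/\Gamma$ is
Einstein?
\end{question}

Its importance comes from the next result, which Huang-Li [HL] deduced
from (I) and Huang's theorem on algebraic spherical links [Hu].

\medskip
\noindent (III) {\it Suppose that $M$ is CR equivalent to a
real-algebraic CR submanifold of a complex Euclidean space, and that
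$\omega$ is Einstein. Then $\Omega\cong\BB^n/\Gamma$ for a fixed point
free finite group $\Gamma\subset U(n)$.}

\medskip
The answer to Question \ref{q2} is negative for abelian groups [EXX]
and for $n=2$ [GS]. We show that it is always negative, without using
any classification of the groups.

\begin{theorem}\label{thmB}
Let $n\ge2$. (i) If $\Gamma\subset U(n)$ is a fixed point free finite
group and the Bergman metric of $\BB^n/\Gamma$ is Einstein, then
$\Gamma$ is trivial. (ii) Let $\Omega$ be a normal Stein space of
dimension $n$ with compact strongly pseudoconvex boundary $M$. Assume
that $M$ is CR equivalent to a real-algebraic CR submanifold of a
complex Euclidean space, or that $\pi_1(M)$ is finite. Then the Bergman
metric of $\Reg\Omega$ is Einstein if and only if $\Omega$ is
biholomorphic to $\BB^n$.
\end{theorem}

The space $A^2(\BB^n/\Gamma)$ consists of the $\Gamma$-invariant forms
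in $A^2(\BB^n)$. Averaging over $\Gamma$, we see that its kernel,
pulled back to the ball, is
\begin{equation}\label{kgamma}
k=\frac{n!}{(2\pi)^n}\sum_{\gamma\in\Gamma}
\frac{\det\gamma}{(1-\la\gamma z,z\ra)^{n+1}} .
\end{equation}
The Segre variety of the sphere associated with $w\ne0$ is
$Q_w=\{z:\la z,w\ra=1\}$. Set
$$\ell_\gamma(z,\ov w)=\la(I-\gamma)z,w\ra .$$
On $Q_w$, this function vanishes exactly along $Q_w\cap\gamma^{-1}Q_w$.
When $|w|=1$ and $\gamma\ne I$, that intersection does not contain the
base point $w$. As in [HX1, \S6], it is rationality which lets us reach
it.

\begin{proposition}\label{propid}
Suppose that the Bergman metric of $\BB^n/\Gamma$ is Einstein. Then the
following rational function of $(z,\ov w)\in\CC^n\times\CC^n$ vanishes
identically:
$$R(z,\ov w)=\sum_{\gamma\ne I}\det\gamma\,
\frac{(1+\tr\gamma)\ell_\gamma-(n+2)\ell_{\gamma^2}}{\ell_\gamma^{\,n+3}} .$$
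\end{proposition}

{\it Proof of Proposition \ref{propid}}: Put
$t_\gamma=(1-\la\gamma z,z\ra)/\rho$. By (\ref{kgamma}),
$$e^\phi=k/k_B=1+f,\qquad
f=\sum_{\gamma\ne I}\det\gamma\ t_\gamma^{-n-1}=O_*(\rho^{n+1}).$$
Equation (\ref{MA}) reads $(\omega_B+i\p\db\phi)^n=(1+f)\omega_B^n$.
Since $\phi=f+O_*(\rho^{2n+2})$, expanding the left hand side gives
\begin{equation}\label{lin}
\Delta f-(n+1)f=O(\rho^{2n+2}),\qquad
\Delta:=\rho\sum_{j,l}(\delta_{jl}-z_j\ov{z_l})\p_j\p_{\ov l}.
\end{equation}
To compute $\Delta f$, fix $\gamma$. Write $t=t_\gamma=1+m/\rho$, where
$m=\la Lz,z\ra$ and $L=I-\gamma$. Then
$\sum z_j\p_jt=\sum\ov{z_j}\p_{\ov j}t=m/\rho^2$, and differentiation
gives
$$\Delta t=\tr L+(n+1)\frac m\rho=(n+1)t-(1+\tr\gamma),$$
$$\rho\sum_{j,l}(\delta_{jl}-z_j\ov{z_l})\,\p_jt\,\p_{\ov l}t
=\frac{\la L^2z,z\ra}{\rho}+\frac{m^2}{\rho^2}=t^2-t_{\gamma^2}.$$
By the chain rule,
$$\Delta t^{-n-1}-(n+1)t^{-n-1}
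=(n+1)\frac{(1+\tr\gamma)t-(n+2)t_{\gamma^2}}{t^{n+3}} .$$
On the sphere, $\rho t_\gamma$ equals $\ell_\gamma(z,\ov z)$, which is
not zero for $\gamma\ne I$. Hence $\rho^{-n-2}(\Delta f-(n+1)f)$ has
boundary value $(n+1)R(z,\ov z)$. By (\ref{lin}), this is zero. Now $R$
is homogeneous of degree $-n-2$ in each group of variables. So
$R(z,\ov z)=0$ for all $z\ne0$, and complexification finishes the
proof. $\endpf$

\begin{proposition}\label{propscal}
If $R\equiv0$, then every element of $\Gamma$ is a scalar matrix.
\end{proposition}

{\it Proof of Proposition \ref{propscal}}: For $\gamma\neq I$, the
bilinear form $\ell_\gamma$ has rank $n\ge2$, so it is an irreducible
polynomial. Suppose that $\gamma\in\Gamma$ is not scalar. Then
$\ell_\gamma$ does not divide $\ell_{\gamma^2}$, since
$I-\gamma^2=c(I-\gamma)$ would give $I+\gamma=cI$. Hence the term of
$R$ indexed by $\gamma$ has a pole of order $n+3$ along
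$\{\ell_\gamma=0\}$.

If another term, indexed by $\gamma'$, has a pole along this
hypersurface, then $I-\gamma'=c(I-\gamma)$ with $c\ne0$. The affine map
$\lambda\mapsto1-c(1-\lambda)$ fixes $1$ and sends the eigenvalues of
$\gamma$ to those of $\gamma'$. Now $\gamma$ has at least two distinct
eigenvalues, and neither is $1$. So the map sends three distinct points
of the unit circle into that circle. It must then preserve the circle
and fix its center. Thus $c=1$ and $\gamma'=\gamma$. The pole therefore
cannot cancel, which contradicts $R\equiv0$. $\endpf$

\medskip
{\it Proof of Theorem \ref{thmB}}: (i) By the last two propositions,
$\Gamma=\{\zeta I:\zeta^m=1\}$ for some $m\ge1$. This case is contained
in [EXX], and we add a short proof. By (\ref{kgamma}), $k$ is a
constant multiple of $F(|z|^2)$, where
$$F(t)=\sum_{\zeta^m=1}\frac{\zeta^n}{(1-\zeta t)^{n+1}} .$$
Equation (\ref{MA}) becomes the identity of rational functions
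$$(F'/F)^{n-1}(tF'/F)'=cF,\qquad c\ne0 .$$
At a zero $t_0\ne0$ of $F$, the left hand side would have a pole. Hence
$F=Ct^a(1-t^m)^{-n-1}$. The Taylor series of $F$ at $0$ shows that $a$
is the least non-negative integer with $m\mid n+a$. In particular,
$a\le m-1$. At infinity, the coefficient of $t^{-n-1-j}$ in $F$ is a
non-zero multiple of $\sum_\zeta\zeta^{-1-j}$. So $F$ vanishes there to
order exactly $n+m$. It follows that $a-m(n+1)=-n-m$, that is,
$a=n(m-1)$. As $n\ge2$, this forces $m=1$.

(ii) Assume that $\omega$ is Einstein. In the algebraic case, apply
(III) and then (i). If $\pi_1(M)$ is finite, the universal cover of $M$
is compact, and it is spherical by (I). Its developing map to
$\p\BB^n$ is then a covering, hence a CR diffeomorphism. The deck group
becomes a finite subgroup of ${\rm Aut}(\BB^n)$ acting freely on the
sphere. After a conjugation, it is a fixed point free group
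$\Gamma\subset U(n)$. Thus $M$ is CR equivalent to $\p\BB^n/\Gamma$. By
the Hartogs-Bochner extension theorem on normal Stein spaces, this
equivalence and its inverse extend to the interiors. So
$\Omega\cong\BB^n/\Gamma$, and (i) applies again. The converse follows
from (\ref{ball}). $\endpf$

\end{document}
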